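\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Families of $(2,3,7)$-triples and Hurwitz groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pellegrini and Tamburini listed the finite simple Hurwitz groups with an irreducible projective representation of degree at most $7$. We extend the list to degree $11$, up to finitely many groups. We also decide, for each $n\ge 32$ and all large $q$, whether $\PSL_n(q)$ and $\PSU_n(q)$ are Hurwitz. In particular, only finitely many groups $\PSL_n(q)$ with $n\ge 32$ are not Hurwitz, and the bound $32$ is best possible.
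\end{abstract}

\maketitle

\section{Introduction}

Let $H=\langle x,y\rangle$ act on a vector space $M$, and write $d_M^A$ for the dimension of the subspace fixed by $A\subseteq H$. Scott's formula \cite{S} states that
\begin{equation}\label{scott}
h(M):=\dim M-d_M^x-d_M^y-d_M^{xy}\ \ge\ -d_M^H-d_{M^*}^H .
\end{equation}
It is the main source of restrictions on \emph{Hurwitz groups}, the non-trivial finite quotients of $T=\langle x,y\mid x^2=y^3=(xy)^7=1\rangle$.

Pellegrini and Tamburini \cite[Theorem 1.3]{PT} used it to complete the list of the simple Hurwitz groups of projective degree $n\le7$. For slightly larger $n$ the known results are mostly negative \cite{DTZ,VZ}. At the other end, $\SL_n(q)$ is Hurwitz for all $q$ if $n\ge287$ \cite{LTW}, and for a number of smaller $n$ \cite{V}. Other classical groups of large rank are treated in \cite{LT}, and character estimates for large $n$ are developed in \cite{LST,LTT}. Larsen, Lubotzky and Marion \cite{LLM1,LLM2} showed that, for $n\ge21$ and $p$ large, $\PSL_n(p^a)$ is Hurwitz whenever $a$ is sufficiently divisible. They left the range $6\le n\le20$ open.

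Throughout, $q$ is a power of a prime $p$ and $\eps=\pm1$. We write $\PSL_n^+(q)=\PSL_n(q)$ and $\PSL_n^-(q)=\PSU_n(q)$, the latter being defined over $\F_{q^2}$. The phrase ``$q$ is large'' means that $q$ exceeds a bound depending on $n$ alone; $p$ may be small. We prove two results on linear and unitary groups.

\begin{theorem}\label{large}
Let $n\ge32$ and let $q$ be large. Then $\PSL_n^\eps(q)$ is Hurwitz, except when
$$\eps=-1,\qquad n\in\{32,38\},\qquad q=4^k \text{ with } 3\nmid k .$$
The excepted groups are not Hurwitz. Neither is $\PSL_{31}^\eps(q)$, if $p\nmid42$, $\eps q\equiv2\pmod3$, $\eps q\equiv3,5\pmod7$ and $\eps q\not\equiv1\pmod{31}$.
\end{theorem}

\begin{theorem}\label{all}
Let $n\ge8$. If $q$ is large and $\eps q\equiv1\pmod{42n}$, then $\PSL_n^\eps(q)$ is Hurwitz.
\end{theorem}

By Theorem \ref{large} and \cite{LTW}, only finitely many of all the groups $\PSL_n(q)$ with $n\ge32$ fail to be Hurwitz, and $32$ cannot be lowered. Theorem \ref{all} settles, for $T$, the cases $A_7,\dots,A_{19}$ left open in \cite[Table 1]{LLM2}. The same method continues the list of \cite{PT}.

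\begin{theorem}\label{list}
Let $S$ be a finite simple group whose least degree of a non-trivial absolutely irreducible projective representation is $8$, $9$, $10$ or $11$. With finitely many exceptions, $S$ is Hurwitz if, and only if, it is one of the following:
\begin{itemize}
\item[(i)] $\PSL_8^\eps(q)$ with $\eps q\equiv1\pmod4$;
\item[(ii)] $\PSL_9^\eps(q)$ with $\eps q\equiv1\pmod3$ and $q\equiv0,\pm1\pmod7$;
\item[(iii)] $\PSL_9^\eps(p)$ with $\eps p\equiv4,16\pmod{21}$, or $\PSL_9(p^2)$ with $p\equiv\pm2,\pm10\pmod{21}$;
\item[(iv)] $\PSL_{10}^\eps(q)$ with $\eps q\equiv1\pmod5$, or $\PSL_{11}^\eps(q)$ with $\eps q\equiv1\pmod{11}$, where in both cases $\eps q\not\equiv3,5\pmod7$;
\item[(v)] $\PSp_8(q)$ with $p\ne2,7$, or $\mathrm P\Omega_8^\pm(q)$ with $p\ne3$;
\item[(vi)] $\Omega_9(q)$ with $p\ne2$, or $\PSp_{10}(q)$, $\Omega_{11}(q)$ with $p\ne2,3$, where in all cases $q\equiv\pm1\pmod7$;
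\item[(vii)] ${}^3D_4(q)$ with $p\ne3$ and $q\ne4$ \cite{Ma}.
\end{itemize}
\end{theorem}

We do not determine the finitely many exceptions in these theorems. For $12\le n\le31$ we obtain no classification, and symplectic and orthogonal groups are treated only up to degree $11$. Many of the negative statements go back to \cite{DTZ,VZ}.

The main step is Proposition \ref{irr}: under numerical conditions, the irreducible triples with given similarity invariants form a non-empty irreducible variety, in every positive characteristic. Over $\mathbb C$, existence is due to Crawley-Boevey and Shaw \cite{CBS}. Irreducibility over $\mathbb C$ was proved by Hausel, Letellier and Rodriguez-Villegas \cite{HLR} for generic eigenvalues, and in general by Shu \cite{Shu}, using \cite{Sco}. We borrow the point-counting method of \cite{HLR}. The passage from families of triples to finite quotients follows the strategy of \cite{LLM1}.

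\section{Preliminary results}

Let $\F$ be the algebraic closure of $\F_p$, and let $K\supseteq\F$ be algebraically closed. Put $\widetilde T=\langle x,y,z\mid x^2=y^3=z^7=xyz\rangle$. The exponent matrix of this presentation is unimodular. Hence $\widetilde T$ is perfect, and a homomorphism from $T$ to a central quotient of a group $E$ lifts uniquely to $\widetilde T\to E$. We therefore call $(x,y,z)\in\SL_n(K)^3$ a \emph{triple of level $\lambda$} if
$$x^2=y^3=z^7=xyz=\lambda I .$$
Then $\lambda^n=1$. We put $V=K^n$ and $(g_2,g_3,g_7)=(x,y,z)$. The letter $\ell$ always ranges over $\{2,3,7\}$.

\subsection*{Types}
Let $\xi_{\ell1},\dots,\xi_{\ell\ell}$ be the roots of $t^\ell-\lambda$, with multiplicity. If $\ell\ne p$, let $m_{\ell j}$ be the multiplicity of $\xi_{\ell j}$ as an eigenvalue of $g_\ell$. If $\ell=p$, let $m_{\ell j}$ be the number of Jordan blocks of $g_\ell$ of size at least $j$. The centralizer of $g_\ell$ has dimension $\sum_jm_{\ell j}^2$.

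Let $L$ be the lattice of integer vectors $\alpha=(m_{\ell j})$ such that $\sum_jm_{\ell j}$ has the same value $n$ for all $\ell$. We call $n$ the \emph{degree} of $\alpha$. For $\beta=(b_{\ell j})$ of degree $m$, put
$$(\alpha,\beta)=\sum_{\ell,j}m_{\ell j}b_{\ell j}-nm,\qquad d(\alpha)=2-(\alpha,\alpha).$$
We call $\alpha$ a \emph{$\lambda$-vector} if $\prod_j\xi_{\ell j}^{m_{\ell j}}=1$ for each $\ell$; this implies $\lambda^n=1$. A \emph{type} is a $\lambda$-vector with non-negative entries, non-increasing in $j$ if $\ell=p$. Every triple has a type. We write $X_\alpha$ for the variety of irreducible triples of type $\alpha$.

Put $u_{\ell j}=m_{\ell j}-n/\ell$ and $v_{\ell j}=b_{\ell j}-m/\ell$, and let $A(\alpha)=\sqrt{42}\,\|u\|$, with the Euclidean norm. Then
\begin{equation}\label{lor}
(\alpha,\beta)=\langle u,v\rangle-\frac{nm}{42},\qquad d(\alpha)=2+\frac{n^2-A(\alpha)^2}{42}.
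\end{equation}
So $L$ is an even lattice of signature $(9,1)$. We call $\alpha$ \emph{balanced} if, for each $\ell$, the $m_{\ell j}$ differ by at most $1$. The balanced vectors are those of least norm $(\alpha,\alpha)$ in their degree. This norm is $2$ for $1\le n\le5$ and $0$ for $6\le n\le11$.

Scott's formula, applied to modules of homomorphisms, has the following consequences.
\begin{itemize}
\item If $X_\alpha\neq\emptyset$ and $\beta$ is the type of a triple of the same level and smaller degree, then $(\alpha,\beta)\le0$.
\item If $X_\alpha\ne\emptyset$, then $d(\alpha)\ge0$. If $d(\alpha)=0$, then $X_\alpha$ is a single conjugacy class, and its triples are called \emph{rigid}.
\item Irreducible triples of degree at most $5$ are balanced and rigid. Non-rigid irreducible triples of degree at most $11$ are balanced and have $d=2$.
\end{itemize}
For given $n$ and $p$, the rigid triples generate only finitely many groups.

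If $\ell\neq p$ and $\lambda$ has order prime to $\ell$, we multiply $g_\ell$ by a power of $\lambda$ so that $g_\ell^\ell=1$, and list the multiplicities of $1,\zeta_\ell,\zeta_\ell^2,\dots$ in this order. We write $z=(a;b,c,e)$ if $1,\zeta_7^{\pm1},\zeta_7^{\pm2},\zeta_7^{\pm3}$ have multiplicities $a,b,c,e$. We write $z=[a;b,c]$ if $1$ has multiplicity $a$, each of $\zeta_7,\zeta_7^2,\zeta_7^4$ has multiplicity $b$, and each of their inverses has multiplicity $c$.

For $\lambda=\pm1$, the $\lambda$-vectors of norm $2$ and degree $1,\dots,5$ have, respectively,
\begin{equation}\label{small}
\begin{array}{cccccc}
x:&(1,0)&(1,1)&(1,2)&(2,2)&(3,2)\\
y:&(1,0,0)&(0,1,1)&(1,1,1)&(2,1,1)&(1,2,2),
\end{array}
\end{equation}
while $z$ has distinct eigenvalues with product $1$. The component $\ell=p$ is only required to be balanced. For $p$ odd, degree $2$ requires $\lambda=-1$ and odd degree requires $\lambda=1$.

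For an integer $Q$ prime to $p$, a type is \emph{$Q$-stable} if $\lambda^Q=\lambda$ and the similarity invariants are preserved by $\xi\mapsto\xi^Q$. It is \emph{real} if it is $(-1)$-stable. Triples in $\SL_n^\eps(q)$ have $\eps q$-stable type. Conversely, if $\alpha$ is $\eps q$-stable, then $X_\alpha$ is stable under the Frobenius endomorphism defining $\SL_n^\eps(q)$.

For a real type, let $s$ be the total number of Jordan blocks of odd size with eigenvalue $1$ in $\lambda y$ and $\lambda z$. Counting fixed points gives, with $d=d(\alpha)$:
\begin{equation}\label{sym}
\begin{array}{l|cc}
&2h(S^2V)&2h(\Lambda^2V)\\\hline
p\text{ odd},\ \lambda=1&d-2-s&d-2+s\\
p\text{ odd},\ \lambda=-1&d-2-s+n&d-2+s-n\\
p=2,\ n\text{ even},\ x\text{ balanced}&d-2-s&d-2+s-n .
\end{array}
\end{equation}

\subsection*{Zariski closures}
For a representation $\sigma$ over $K$, let $\tau(\sigma)$ be the transcendence degree over $\F$ of the field generated by the eigenvalues of all the matrices in its image.

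\begin{lemma}\label{dim}
Let $\Gamma\le T$ have index $k$ and genus $g$. Let $\sigma$ be an irreducible representation of degree $m$ of a central extension of $\Gamma$ by a cyclic group which acts through roots of unity. Let $c_1,c_2,\dots$ be the dimensions of the centralizers of the images of the elliptic generators. Then
$$\tau(\sigma)\le(2g-2)m^2+2+\sum_i(m^2-c_i)\le\frac{km^2}{42}+2 .$$
Moreover, $X_\alpha$ is empty or smooth of pure dimension $n^2-1+d(\alpha)$, and its generic points have $\tau=d(\alpha)$.
\end{lemma}

\begin{proof}
The long relator of $\Gamma$ maps the product of $\GL_m^{2g}$ and the conjugacy classes of the elliptic generators to a coset of $\SL_m$. Under the trace form, the annihilator of the image of the differential is the commutant of the representation. So the map is smooth at irreducible representations. These have orbits of dimension $m^2-1$ and are determined by their traces. This gives the first inequality and the last assertion. The second inequality follows from the Riemann--Hurwitz formula, since $c_i\ge m^2/\ell$ for a generator of order $\ell$.
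\end{proof}

\begin{lemma}\label{clos}
Let $\rho$ be an irreducible triple of degree $n$ with $\tau(\rho)>0$, and let $H$ be the Zariski closure of the group it generates. Then one of the following holds:
\begin{itemize}
\item[(a)] $\rho$ is induced from a subgroup of index $k\ge7$;
\item[(b)] $\rho$ is a tensor product of two triples of degree at least $2$;
\item[(c)] $\rho$ is projectively tensor-induced from a subgroup of index $k\ge7$;
\item[(d)] $H$ is a connected simple algebraic group.
\end{itemize}
In cases {\rm(a)--(c)} we have $\tau(\rho)\le n^2/168+2$. If $n\le19$, then {\rm(c)} does not occur, {\rm(b)} requires a non-rigid factor, and {\rm(a)} requires $n=14$ with all $m_{7j}$ equal. In case {\rm(d)}, any non-trivial irreducible projective representation of $H$ yields a triple $\sigma$ with $\tau(\rho)\le\tau(\sigma)$.
\end{lemma}

\begin{proof}
Proper subgroups of $T$ have index at least $7$. If (a) and (b) fail, Clifford's theorem shows that $H^\circ$ is irreducible and that $H$ permutes its simple factors transitively. With several factors we get (c). With one factor we get (d), because $H$ is perfect and $H^\circ$ has soluble outer automorphism group.

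In each case the eigenvalues of $\rho$ are algebraic over those of the representations it is built from. In (d) this holds because the weights of $\sigma$ span the weight lattice rationally. Now apply Lemma \ref{dim}. In (a) it gives $\tau(\rho)\le n^2/(42k)+2$. In (c), where $n=a^k$, it gives $\tau(\rho)\le ka^2/42+2$. In (b), either one factor is rigid and the other has degree at most $n/2$, or $n\ge36$ and both have degree at most $n/6$. The stated bound follows in every case.

Let $n\le19$ in (a). The subgroup has genus $0$, since $k<21$. As $\tau(\rho)>0$, the inducing representation has degree $2$, so $k\le9$. Subgroups of index $8$ and $9$ have signatures $(3,3,7)$ and $(2,7,7)$, for which Lemma \ref{dim} gives $\tau=0$. So $k=7$, and $z$ permutes the blocks cyclically.
\end{proof}

\section{Families of triples}

Call a type $\alpha$ of degree $n$ and level $\lambda$ \emph{admissible} if:
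\begin{itemize}
\item[(A1)] either $\alpha$ is a primitive vector of norm $0$, or $A(\alpha)<n-7$;
\item[(A2)] $(\alpha,\beta)\le0$ for every $\lambda$-vector $\beta$ of norm $2$ and degree $m$ with $1\le m\le n-6$.
\end{itemize}

\begin{propo}\label{irr}
If $\alpha$ is admissible, then $X_\alpha$ is non-empty and irreducible.
\end{propo}

Consider the star-shaped quiver with legs of lengths $1,2,6$. Give $\alpha\in L$ the coordinates $\alpha_0=n$ and $\alpha_{\ell j}=n-m_{\ell1}-\dots-m_{\ell j}$. This identifies $L$ with the root lattice $E_{10}$, with simple roots $e_v$. Its vectors of norm $2$ are the real roots \cite[Proposition 5.10]{Kac}. The set
$$C=\{\alpha\in L: \alpha_0>0,\ (\alpha,\alpha)\le0\}$$
is stable under the Weyl group. Its elements have degree at least $6$, and by \eqref{lor} they have $m_{\ell j}\ge0$.

To non-zero scalars $\eta_{\ell j}$, Crawley-Boevey and Shaw \cite{CBS} attach a character $\kappa$ of $L$ and a multiplicative preprojective algebra $\Lambda^\kappa$. Here $\kappa(\beta)=1$ if and only if $\prod\eta_{\ell j}^{b_{\ell j}}=1$, and every character arises from some $\eta$. The modules of dimension $\alpha$ on which the inward arrows are injective correspond to \emph{flagged triples}. These consist of three matrices with product $1$, each with an invariant flag, such that the $\ell$-th matrix acts on the $j$-th factor of its flag, of dimension $m_{\ell j}$, as the scalar $\eta_{\ell j}$. The simple modules with $\alpha_0>0$ correspond to the irreducible triples in which each term of a flag is the image of the preceding one under the matrix minus $\eta_{\ell j}$.

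We use the following results of \cite[Theorems 1.6, 1.7, 1.9, 1.10]{CBS}, which hold in every characteristic.
\begin{itemize}
\item[(P1)] $\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\underline\dim M,\underline\dim N)$.
\item[(P2)] Over any field, if $\kappa(e_v)\ne1$, there is an equivalence from $\Lambda^\kappa$-modules to $\Lambda^{\kappa\circ s_v}$-modules which acts on dimension vectors as the reflection $s_v$. (This is a form of Katz's middle convolution.)
\item[(P3)] A positive real root $\alpha$ with $\kappa(\alpha)=1$ is the dimension of a simple module if it is not a sum of two or more positive roots in $\ker\kappa$.
\item[(P4)] The simple modules of dimension $\beta$ depend on $d(\beta)$ parameters.
\end{itemize}
For our triples we take the matrices $x,y,\lambda^{-1}z$, with the corresponding $\eta_{\ell j}$. By unimodularity, $\ker\kappa$ is then the set of $\lambda$-vectors.

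Put $\pi(\beta)=d(\beta)/2$. In the next three lemmas $\kappa$ is arbitrary, and $\alpha\in C\cap\ker\kappa$ satisfies $(\alpha,e_v)\le0$ for all $v$, together with
\begin{equation}\label{star}
\alpha\text{ is primitive of norm }0,\quad\text{or}\quad(\alpha,\beta)\le-2\text{ for all }\beta\in C\text{ of norm }0 .
\end{equation}

\begin{lemma}\label{ineq}
If $\alpha=\beta_1+\dots+\beta_k$, where $k\ge2$ and the $\beta_t$ are non-zero with non-negative coordinates, then $\pi(\alpha)>\sum_t\pi(\beta_t)$.
\end{lemma}

\begin{proof}
We have $\pi(\alpha)-\sum\pi(\beta_t)=1-k-\frac12\sum(\beta_t,\alpha-\beta_t)$. So it suffices to prove that $(\beta,\gamma)\le-2$ when $\alpha=\beta+\gamma$ is such a decomposition. If $(\beta,\beta)\ge2$, this follows from $(\alpha,\beta)\le0$, and similarly for $\gamma$. Otherwise $\beta,\gamma\in C$, so that $(\beta,\gamma)\le0$ and $(\beta,\gamma)^2\ge(\beta,\beta)(\gamma,\gamma)$. If $(\beta,\gamma)=0$, then $\beta,\gamma$ are proportional and of norm $0$. If $(\beta,\gamma)=-1$, then one of them has norm $0$ and product $-1$ with $\alpha$. Both cases contradict \eqref{star}.
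\end{proof}

The next lemma is proved in \cite{CBS} in characteristic $0$. We use the argument of \cite[\S6]{CB}.

\begin{lemma}\label{nonsimple}
In the variety of $\Lambda^\kappa$-modules of dimension $\alpha$, the non-simple modules form a subset of dimension less than $\sum_v\alpha_v^2+d(\alpha)-1$.
\end{lemma}

\begin{proof}
We compute dimensions of quotient stacks, that is, we subtract the dimension of the base change group. Let $M=M_1$ have distinct composition factors $S_t$, of dimensions $\beta_t$. Successively, let $N_i\cong S_{t(i)}^{k_i}$ be a full isotypic component of the socle of $M_i$, and put $M_{i+1}=M_i/N_i$. Let $k_i'=k_j$, where $j>i$ is least with $t(j)=t(i)$. Let $k_i'=0$ if there is no such $j$, or if $\pi(\beta_{t(i)})=0$; in the latter case $S_{t(i)}$ has no self-extensions. Then $\dim\Hom(N_i,M_{i+1})\le k_ik_i'$.

Fix the numerical data. The $S_t$ depend on $\sum_t2\pi(\beta_t)$ parameters. By (P1), passing from $M_{i+1}$ to $M_i$ adds
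$$-k_i^2+\dim\Ext^1(M_{i+1},N_i)-\dim\Hom(M_{i+1},N_i)\le-k_i^2+k_ik_i'-(\underline\dim N_i,\underline\dim M_{i+1}).$$
The total is at most
$$\sum_t2\pi(\beta_t)+\pi(\alpha)-1+\sum_i\bigl(k_ik_i'-k_i^2\pi(\beta_{t(i)})\bigr).$$
The terms of the last sum with $t(i)=t$ add up to at most $-\pi(\beta_t)$, because over these indices $\sum k_ik_i'\le\sum k_i^2-1$. So the total is at most $\pi(\alpha)-1+\sum_t\pi(\beta_t)$. By Lemma \ref{ineq}, this is less than $d(\alpha)-1$ unless $M$ is simple.
\end{proof}

\begin{lemma}\label{count}
Let $\F_r$ contain the $\eta_{\ell j}$. The number of flagged triples of dimension $\alpha$ over $\F_r$ is $r^{n^2-1+d(\alpha)}(1+O(r^{-1}))$.
\end{lemma}

\begin{proof}
Let $G=\GL_n(r)$, and let $L_\ell U_\ell$ be the stabilizer of a flag of the $\ell$-th kind. Let $\sigma_\ell\in Z(L_\ell)$ have the scalars $\eta_{\ell j}$ as its blocks. By the Frobenius formula the required number is
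$$\frac1{|G|}\prod_\ell|G:L_\ell|\ \sum_{\chi\in\mathrm{Irr}(G)}\frac1{\chi(1)}\prod_\ell\chi^{U_\ell}(\sigma_\ell),$$
where $\chi^{U}$ is the character of the space of $U$-fixed vectors. The factor before the sum is $r^{n^2-2+d(\alpha)}(1+O(r^{-1}))$. The linear characters contribute $r-1$ to the sum, as $\kappa(\alpha)=1$. We show that the others contribute $O(1)$.

We use Green's description of the characters; see \cite{Z}. A character $\chi$ is given by partitions $\nu^f$ attached to distinct cuspidal characters $f$ of groups $\GL_{a_f}(r)$, with $\sum a_f|\nu^f|=n$. Its degree has order of magnitude $r^{(n^2-\sum a_f\|\nu^f\|^2)/2}$, where $\|\nu\|^2=\sum_i\nu_i^2$. The constituents of $\chi^{U_\ell}$, boundedly many in number, are found by restricting each character $\nu^f$ of a symmetric group to Young subgroups.

Suppose that $\mu^1\otimes\mu^2\otimes\cdots$ occurs in such a restriction of $\nu$. Then it occurs in the restriction of the permutation character attached to $\nu$. By Mackey's formula and Young's rule, there is a non-negative integer matrix with row sums $\nu_i$ whose $j$-th column, once ordered, is dominated by $\mu^j$. The squares of the entries of that column add up to at most $\|\mu^j\|^2$.

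Do this for a constituent of largest degree of each $\chi^{U_\ell}$. For each part $\nu_i^f$, the corresponding rows of the three matrices form a vector of $L$ of degree $\nu^f_i$. Taking it $a_f$ times, we obtain a decomposition $\alpha=\beta_1+\dots+\beta_k$ with
$$\frac1{\chi(1)}\prod_\ell\chi^{U_\ell}(1)=O\bigl(r^{((\alpha,\alpha)-\sum(\beta_t,\beta_t))/2}\bigr).$$
If $\chi$ is not linear, then $k\ge2$, and the exponent is at most $-k$ by Lemma \ref{ineq}. For a given list of pairs $(a_f,\nu^f)$ there are $O(r^k)$ characters, and the number of lists is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{irr}]
By (A1) we have $\alpha\in C$, and \eqref{star} holds. Indeed, if $A(\alpha)<n-7$ and $\beta\in C$ has norm $0$ and degree $m\ge6$, then $(\alpha,\beta)\le(A(\alpha)-n)m/42<-1$.

As long as some $v$ has $(\alpha,e_v)>0$ and $\kappa(e_v)\ne1$, apply $s_v$ to $\alpha$ and $\kappa$. The sum of the coordinates decreases and $\alpha$ stays in $C$, so the process stops at some pair $(\alpha',\kappa')$.

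Suppose that $(\alpha',e_v)>0$ for some $v$, so that $\kappa'(e_v)=1$. Undoing the reflections, we get a real root $\beta\in\ker\kappa$ with $(\alpha,\beta)>0$. It is positive, since no reflection was made in a root of the current kernel. If $\beta$ has degree $0$, then $(\alpha,\beta)=m_{\ell j'}-m_{\ell j}$ with $j<j'$ and $\xi_{\ell j}=\xi_{\ell j'}$. This contradicts the definition of a type. If $\beta$ has degree $m>0$, then $m\le n-6$, because $\alpha-(\alpha,\beta)\beta\in C$. This contradicts (A2).

So the three lemmas apply to $(\alpha',\kappa')$. By Lemmas \ref{nonsimple} and \ref{count}, there are $r^{d(\alpha)}(1+o(1))$ isomorphism classes of absolutely simple $\Lambda^{\kappa'}$-modules of dimension $\alpha'$ over $\F_r$. By (P2) the same holds for $(\alpha,\kappa)$. Hence $|X_\alpha(\F_r)|\sim r^{n^2-1+d(\alpha)}$. Lemma \ref{dim} and the Lang--Weil estimate \cite{LW} show that $X_\alpha$ has exactly one component.
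\end{proof}

To pass to finite groups we use \cite[Theorem 0.5]{LP}. For each adjoint simple group $\overline G$ it gives a constructible family $\mathcal K$ of proper closed subgroups, defined over $\Z$, with the following property. A finite subgroup which lies in no member of $\mathcal K$ lies between $\overline G^{F'}$ and its derived subgroup, for some Frobenius map $F'$.

\begin{propo}\label{finite}
Let $n\ge8$, and let $G$ be $\SL_n$, $\Sp_n$ or the connected group $\SO_n$ over $\F$. Let $F$ be a Frobenius endomorphism of $G$ defining a classical group $G^F$ with parameter $q$. Suppose that $Y=X_\alpha\cap G^3$ is irreducible and $F$-stable, and that its generic point generates a dense subgroup of $G$. If $q$ is large, the simple group associated with $G^F$ is Hurwitz.
\end{propo}

\begin{proof}
All the sets below are defined by conditions whose number and degrees are bounded in terms of $n$. So the implied constants depend only on $n$. Put $D=\dim Y$. By \cite{LW}, $|Y^F|=q^D(1+O(q^{-1/2}))$. The triples whose projective image lies in a member of $\mathcal K$ form a constructible subset of $Y$ which misses the generic point. It contains $O(q^{D-1})$ points of $Y^F$.

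For $\gamma\in T$, let $f_\gamma(\rho)$ be the trace of $\rho(\gamma)$ in the adjoint representation. If all the $f_\gamma$ were constant on $Y$, evaluation at an $\F$-point would show that their values lie in a finite field. The non-constant function $\mathrm{tr}\circ\mathrm{Ad}$ would then take finitely many values on a dense subgroup of $G$, which is absurd. So some $f_\gamma$ is non-constant. We may take $\gamma$ from a finite set independent of $p$, because the differences $f_\gamma(\rho)-f_\gamma(\rho')$ generate a finitely generated ideal over $\Z$. This $f_\gamma$ takes a value in a proper subfield of $\F_q$ at only $O(q^{D-1/2})$ points of $Y^F$.

Choose $\rho\in Y^F$ outside both exceptional sets. Its projective image $J\le\overline G^F$ is perfect, so $J=(\overline G^{F'})'$ for some $F'$, with parameter $q'$. The value $f_\gamma(\rho)$ generates $\F_q$ and lies in $\F_{q'}$, so $q'\ge q$. Hence $J$ has bounded index in the simple group $(\overline G^F)'$. For large $q$ the two groups are equal.
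\end{proof}

\section{Proofs of Theorems \ref{large} and \ref{all}}

Put $Q=\eps q$, and write $A=A(\alpha)$ and $d=d(\alpha)$.

\begin{lemma}\label{dense}
Let $\alpha$ be an admissible type of level $1$ and degree $n\ge32$, with $A^2<3n^2/4$. If $\alpha$ is real and $p$ is odd, assume that $s<d$. If $\alpha$ is real, $p=2$ and $n$ is even, assume that $x$ is balanced, $s<d$ and $n-s<d+2$. Then the generic point $\rho$ of $X_\alpha$ generates a dense subgroup of $\SL_n$.
\end{lemma}

\begin{proof}
Suppose first that $\rho$ is self-dual. Then $\alpha$ is real, and $n$ is even if $p=2$. Moreover $\rho$ lies in $G=\SO_n$ if it fixes a non-zero quadratic form, and in $G=\Sp_n$ otherwise. Let $C_\ell$ be the $G$-class of $g_\ell$. The argument of Lemma \ref{dim}, carried out in $G$, gives
$$\tau(\rho)\le\sum_\ell\dim C_\ell-2\dim G+i,$$
where $i$ is the dimension of the space of invariants in $\Lie(G)^*$. This module consists of the alternating forms for $\SO_n$, and of the quadratic forms for $\Sp_n$. So $i=0$, except that $i=1$ for $\SO_n$ with $p=2$.

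For $p$ odd the bound is $h(\Lambda^2V)$ or $h(S^2V)$, and so is at most $(d-2+s)/2$. For $p=2$, classes of involutions have dimension at most $n^2/4$ in $\SO_n$ and at most $n^2/4+n/2$ in $\Sp_n$. The bounds become $(d+s)/2$ and $(d-2-s+n)/2$. All of these are less than $d=\tau(\rho)$, a contradiction.

By \eqref{lor}, $d>n^2/168+2$. So we are in case (d) of Lemma \ref{clos}. As $V$ is not self-dual, $H$ has type $A_r$, $D_r$ or $E_6$. If $H\ne\SL_n$, then, since $n\ge32$, the bounds for small modules in \cite[\S5.4]{KL} and \cite{Lu} show that $H$ has a non-trivial projective representation of degree at most $n/2$. Lemmas \ref{dim} and \ref{clos} then give $d\le n^2/168+2$, a contradiction.
\end{proof}

We now choose a type of level $1$ for each $n\ge32$. For $\ell=p$, let $g_\ell$ be balanced. For $\ell\ne p$, let the non-trivial eigenvalues of $g_\ell$ all have the same multiplicity, and let the multiplicity of $1$ exceed it by $t_\ell$. We take
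$$t_2\in\{-2,-1,0,1\},\qquad t_3\in\{-2,-1,0\},\qquad t_7\in\{-4,\dots,2\},$$
congruent to $n$ modulo $4$, $3$ and $7$, respectively. There are four modifications: we lower $t_2$ by $4$ if $p=3$ and $n\in\{37,44,65\}$, and we lower $t_3$ by $3$ if $p=2$ and $n=51$. We call this the \emph{standard} type. It is $Q$-stable for every $Q$.

\begin{lemma}\label{standard}
The standard type satisfies the hypotheses of Lemma \ref{dense}, unless $p=2$ and $n\in\{32,38\}$.
\end{lemma}

\begin{proof}
The three components contribute $21t_2^2$, $28t_3^2$ and $36t_7^2$ to $A^2$. For $\ell=p$ these terms are replaced by at most $21$, $28$ and $72$, respectively. So $A^2\le772$. Moreover $A^2\le688$ if $n=38$, and $A^2\le520$ for the other $n<40$. In all cases
\begin{equation}\label{A}
19A^2<7(n+6)^2 .
\end{equation}
For $n\ge32$ this implies $A<n-7$ and $A^2<3n^2/4$.

Let $\beta$ be a $1$-vector of norm $2$ and degree $m$. By \eqref{lor} and the Cauchy--Schwarz inequality,
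$$42(\alpha,\beta)\le A\sqrt{84+m^2}-nm .$$
The right side decreases with $m$, and by \eqref{A} it is less than $42$ for $m=7$. This proves (A2) for $m\ge7$.

If $m=6$, then $\beta$ is obtained from a balanced vector by moving one unit within one component. So $(\alpha,\beta)=m_{\ell a}-m_{\ell b}-m_{7j}$ for some indices. Here $\ell=3$ can occur only if $p=3$, by the determinant condition, and $b\ne j$ if $\ell=7$. Every $m_{7j}$ is at least $2$, and at least $|t_2|$ if $p\ne2$. Also no $m_{7j}$ exceeds the sum of two others. Hence $(\alpha,\beta)\le0$.

For $m\le5$, let $w_\ell$ be the contribution of the component $\ell$ to $42\langle u,v\rangle$. We need $w_2+w_3+w_7<nm+42$. For $\ell\ne p$ we have $w_\ell=42t_\ell(b-m/\ell)$, where $b$ is the multiplicity of $1$ in $\beta$. For $\ell=p$ we have $w_\ell\le42\,m'(\ell-m')/\ell$, where $m'$ is the residue of $m$ modulo $\ell$. Using \eqref{small}, we find that the sum is at most $104$, $132$, $124$, $165$ for $m=2,3,4,5$, respectively. This suffices.

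For $m=1$ and $\ell\neq p$, the terms are $21t_2$, $28t_3$, $36t_7$. For $\ell=p$, the term is $42(\lceil n/p\rceil-n/p)$. If $p=7$ or $t_7\le1$, the sum is at most $71$, unless $n\equiv1\pmod{84}$, when it is at most $85$. If $t_7=2$, it is at most $121$, which leaves $n=37,44,51,58,65,72,79$. Substitution shows that the inequality holds for these $n$; the four modifications were made for this purpose. Thus $\alpha$ is admissible.

Finally,
\begin{equation}\label{S2}
42(d-2-s)=n(n-20)-21t_2^2-28t_3(t_3+1)-36t_7(t_7+1).
\end{equation}
For $p=2$ and $n$ even we read $t_2=0$. For $p=3$ or $7$, the corresponding subtracted term is replaced by at most $56$ or $96$. The total subtracted is at most $356$ for $n\le35$, at most $572$ for the other unmodified types, and at most $608$ for the modified types with $p=3$. So $s\le d-2$ whenever this is needed. If $p=2$ and $n$ is even, then
\begin{equation}\label{L2}
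42(d-2+s-n)=n(n-22)-28t_3(t_3-1)-36t_7(t_7-1).
\end{equation}
At most $888$ is subtracted, so this is non-negative for $n\ge44$. Substitution shows that it is also non-negative for $n=34,36,40,42$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Unless $p=2$ and $n\in\{32,38\}$, the positive assertion follows from Lemmas \ref{dense} and \ref{standard} and Propositions \ref{irr} and \ref{finite}. In the two remaining cases take $x$ balanced, and choose a $Q$-stable type of level $1$ from the following table.
$$\begin{array}{l|cc|cc}
&y\ (n=32)&z\ (n=32)&y\ (n=38)&z\ (n=38)\\\hline
Q\equiv1,2,4\pmod7&(10,11,11)&[5;5,4]&(12,13,13)&[5;6,5]\\
Q\equiv6\pmod7&(10,11,11)&(4;5,5,4)&(12,13,13)&(6;6,5,5)\\
Q\equiv1\pmod3&(11,9,12)&(2;5,5,5)&(11,12,15)&(8;5,5,5)
\end{array}$$
All six types satisfy \eqref{A}.

In the first two rows the three largest multiplicities add up to $n$. After reordering the eigenvalues we therefore have $(\alpha,e_v)\le0$ for all $v$, which gives (A2). In the last row, \eqref{A} gives (A2) for $m\ge7$. For $m=1,\dots,6$, the products $(\alpha,\beta)$ are at most $-3,-1,-1,-1,-5,-2$ if $n=32$, and at most $0,-1,-1,-4,-2,-2$ if $n=38$.

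Only the second row is real, and there $(d,s)=(24,14)$ and $(34,18)$. So Lemma \ref{dense} applies to all six types. The table covers every $Q$ except those with $Q\equiv2\pmod3$ and $Q\equiv3,5\pmod7$. For $p=2$ these are the numbers $-4^k$ with $3\nmid k$.

We turn to the negative assertions. In all those cases $\gcd(n,Q-1)=1$, so a triple generating $\SL_n^\eps(q)$ has level $1$. By $Q$-stability its type is described by integers $t_\ell$, as above. Scott's formula gives $h(M)\ge0$ for $M=V$, $S^2V$ and $\Lambda^2V$. If $p=2$, replacing $x$ by a balanced involution can only increase $h(M)$. So by \eqref{sym} the right side of \eqref{S2} is non-negative. For $p=2$ so are the right side of \eqref{L2} and the number $n-28t_3-36t_7$.

If $n=31$, then $t_7\equiv3\pmod7$ and $36t_7(t_7+1)\ge432>341$, contradicting \eqref{S2}. If $n=32$, then \eqref{S2} excludes $t_7\ge4$ and \eqref{L2} excludes $t_7\le-3$. If $n=38$, the same two inequalities leave only $t_7=3$. The third inequality then gives $t_3\le-4$, and the right side of \eqref{L2} is at most $608-560-216<0$.
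\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
The cases $n\le11$ belong to Theorem \ref{list}, and the cases $n\ge32$ to Theorem \ref{large}. Let $12\le n\le31$. Now $p\nmid42n$ and every type is $Q$-stable.

Let $\lambda$ have order $n$, except that for $n=12$ it has order $4$. A list of multiplicities $(m_0,\dots,m_{\ell-1})$ can be assigned to the roots of $t^\ell-\lambda$ so as to give determinant $1$ in two situations:
\begin{itemize}
\item $\ell\nmid n$, by a cyclic shift;
\item $\lambda^{n/\ell}\ne1$ and $\sum_jjm_j\not\equiv0\pmod\ell$, by a suitable choice of $\zeta_\ell$.
\end{itemize}

For $n\ge20$, start with balanced lists. Move one unit in each list with $\ell\mid n$ and $\sum_j jm_j\equiv0\pmod\ell$. Then $A^2\le252$, and $A^2=148,189,64$ for $n=20,21,22$. So $A<n-7$ and $A^2<3n^2/4$.

For $n\le19$, use the following primitive vectors of norm $0$. For $n=12$, the list $(4,4,4)$ gives $\det y=\lambda^4=1$.
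$$\begin{array}{c|ccc||c|ccc}
n&x&y&z&n&x&y&z\\\hline
12&7,5&4,4,4&2,2,2,2,2,1,1&16&9,7&6,5,5&3,3,3,2,2,2,1\\
13&7,6&5,4,4&3,2,2,2,2,1,1&17&9,8&6,6,5&4,3,3,2,2,2,1\\
14&7,7&5,5,4&3,3,2,2,2,1,1&18&9,9&7,6,5&4,3,3,3,2,2,1\\
15&8,7&6,5,4&3,3,2,2,2,2,1&19&10,9&7,6,6&4,4,3,3,2,2,1
\end{array}$$
The degree of a $\lambda$-vector is divisible by the order of $\lambda$. For $n=12$, a balanced vector of degree $4$ has $\det x=-1$. So (A2) is vacuous, and the types are admissible.

Apply Lemma \ref{clos} to the generic point. For $n\ge20$, cases (a)--(c) are excluded by $d>n^2/168+2$. For $n\le19$, only (b) needs attention. The non-rigid factor would be balanced of degree $6$, $7$, $8$ or $9$. The determinant conditions show that its level has order dividing $2$, $1$, $8$ or $3$, respectively. The other factor has degree $2$ or $3$. So the order of $\lambda$ would divide $2,2,8,6$ for $n=12,14,16,18$, respectively, which is false.

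Hence $H$ is simple, and its centre contains $\lambda$. For $n\ge13$ this forces $H=\SL_n$. For $n=12$, the group $H$ has no non-trivial projective representation of degree at most $5$, and \cite{Lu} gives the same conclusion. Proposition \ref{finite} completes the proof.
\end{proof}

\section{Hurwitz groups of degree at most $11$}

In this section we prove Theorem \ref{list}. By \cite[\S\S5.3, 5.4]{KL}, all but finitely many of the groups concerned are classical groups of dimension $8\le n\le11$ or groups ${}^3D_4(q)$. The latter were settled by Malle \cite{Ma}. So we consider the classical groups, with $q$ large. A rigid generating triple can then occur only if $p$ is large. In particular, for $p\mid42$ every generating triple is balanced.

\begin{lemma}\label{obstr}
Consider irreducible triples, assumed to be balanced if $p\mid42$.
\begin{itemize}
\item[(i)] For $p$ odd, every triple of level $-1$ and degree $8$ or $10$ fixes a non-degenerate alternating form.
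\item[(ii)] There is no triple of level $1$ and degree $10$.
\end{itemize}
\end{lemma}

\begin{proof}
The possible types are determined by $d\ge0$ and the determinant conditions.

(i) Here $x$ is balanced. We count fixed points on $\Lambda^2V$. For $n=8$, the element $y$ is $(2,3,3)$ or $(4,2,2)$. The element $z$ is $(2;1,1,1)$ or has multiplicities $2,2,1,1,1,1,0$. The three fixed spaces have dimensions $16$, $10$ and at least $3$, and the sum exceeds $28$.

For $n=10$, the element $y$ is $(4,3,3)$ or $(2,4,4)$. The multiplicities of $z$ are $(2^3,1^4)$, $(3,2,1^5)$ or $(2^4,1^2,0)$. The fixed spaces have dimensions $25$, at least $15$ and at least $6$, so that the sum exceeds $45$, with one exception. Up to the choice of $\zeta_7$, it is $z=(2,0,1,1,2,2,2)$ with $y=(4,3,3)$. In that case take the $4$-dimensional representation of $\SL_2(7)$ in which $z$ has eigenvalues $1,\zeta_7^3,\zeta_7^5,\zeta_7^6$. Its type $\beta$ gives $(\alpha,\beta)=20+14+7-40>0$, which is impossible.

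The same bounds hold for balanced unipotent elements when $p=3$ or $7$. Scott's formula now gives the form.

(ii) If $p$ is odd, then $x$ is $(6,4)$ or $(4,6)$, so $p\nmid42$. For every $p$, the elements $y$ and $z$ are balanced. The fixed spaces on $S^2V$ have total dimension at least $30+19+7>55$, so $V$ is self-dual. Thus $y=(4,3,3)$ and, for a suitable $\zeta_7$, $z=(2;2,1,1)$. Scott's formula on $V$ gives $d_V^x\le4$, so $x=(4,6)$. The symmetric square of a triple of degree $2$ in which $z$ has eigenvalues $\zeta_7^{\pm4}$ now gives $(\alpha,\beta)=16+10+6-30>0$, which is impossible.
\end{proof}

\begin{lemma}\label{rows}
For large $q$, the groups in items {\rm(i), (ii), (iv), (v), (vi)} of Theorem \ref{list} are Hurwitz.
\end{lemma}

\begin{proof}
We use the following balanced types, with $x=(4,4),(5,4),(5,5),(5,6)$ for $n=8,9,10,11$. The component $\ell=p$ is replaced by the balanced Jordan form.
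$$\begin{array}{l|ccc}
G&\text{order of }\lambda&y&z\\\hline
\SL_8&4&(2,3,3)&(2;1,1,1)\\
\SL_9&3&(3,3,3)&(1;2,1,1)\\
\SL_{10}&10\ (5\text{ if }p=2)&(4,3,3)&(2;2,1,1)\text{ or }[1;2,1]\\
\SL_{11}&11&(3,4,4)&(1;1,2,2)\text{ or }[2;2,1]\\\hline
\Sp_8&2&(2,3,3)&(2;1,1,1)\\
\SO_8&1&(2,3,3)&(2;1,1,1)\\
\SO_9&1&(3,3,3)&(1;2,1,1)\\
\Sp_{10}&2&(4,3,3)&(2;2,1,1)\\
\SO_{11}&1&(3,4,4)&(1;1,2,2)
\end{array}$$
They are primitive of norm $0$. Under the congruences of the theorem, the relevant row contains a $Q$-stable type, where $Q=q$ in the last five rows.

In the first four rows (A2) is vacuous. The only possible degree is $m=3$, for $n=9$, and there $\det y=\lambda\ne1$. In the last five rows (A2) is checked from \eqref{small}. In the characteristics allowed by the theorem, the largest value of $(\alpha,\beta)$ is $0$ in each degree that occurs, except that it is $-2$ for $n=11$, $m=1$. So $X_\alpha$ is irreducible by Proposition \ref{irr}.

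In the last five rows \eqref{sym} gives $h(S^2V)=-2$ if $\lambda=1$, and $h(\Lambda^2V)=-2$ if $\lambda\ne1$. Each of these modules, and each of their duals, has a fixed space of dimension at most $1$. So every triple in $X_\alpha$ fixes a non-degenerate quadratic or alternating form, respectively, which is unique up to scalars.

Let $H$ be the closure of the group generated by the generic point. By Lemma \ref{clos}, $H$ is simple and has no non-trivial projective representation of degree at most $5$. By \cite{Lu}, it is $\SL_n$, $\Sp_n$ or $\SO_n$, or else $n=8$ and $H$ has type $B_3$ (or $C_3$, if $p=2$). The last case would give a non-rigid triple generating a dense subgroup of $\SO_7$, or of $\Sp_6$ with $p=2$. But such triples lie in $G_2$, by \cite[Theorems 1.1 and 1.2]{PT}. The level and the invariant form now show that $H$ is conjugate to $G$. Proposition \ref{finite} settles the first four rows.

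For the other rows we must show that $Y=X_\alpha\cap G^3$ is irreducible. Sending a triple to its form exhibits $X_\alpha$ as the bundle $\GL_n\times^NY$, where $N$ is the group of similarities. So $Y$ is smooth, and $N$ permutes its components transitively. This suffices unless $G=\SO_8$, because in the other cases $N$ is connected.

Suppose that $G=\SO_8$ and that $Y$ has two components. They are disjoint and are interchanged by a graph automorphism. A triple over $K$ generating a dense subgroup of $\SO_8$ is non-rigid, and it has level $1$ by Lemma \ref{obstr}. So it lies in $Y$. Hence the closures of the images of the two components in $\PSO_8^3$ are permuted by all automorphisms of $\PSO_8$. Every automorphism inducing a transposition of the Dynkin diagram must then interchange them. We contradict this by finding a point of $Y$ in an irreducible subgroup of type $B_3$. Such a subgroup is centralized by a graph involution, by triality.

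The Hurwitz group $\SL_2(8)$ acts irreducibly on its Steinberg module for $p\ne3$, and gives a triple of type $\alpha$ there. For $p=2$, this module is the restriction of the spin module of $\Sp_6(2)$. For $p\ge5$, embed $\SL_2(8)$ in $\SO_7$ by its rational character of degree $7$, and lift it to the spin group. An element of order $9$ has as eigenvalues $1$ and the six primitive ninth roots of unity. Its Brauer character value on the spin module is therefore $8\cos\frac{2\pi}9\cos\frac{4\pi}9\cos\frac{8\pi}9=-1$, and this identifies the spin module as the Steinberg module.

So $Y$ is irreducible. It is stable under both the split and the non-split Frobenius endomorphism, and Proposition \ref{finite} applies.
\end{proof}

We shall use the theorem of Vincent and Zalesski \cite{VZ} that $\SL_n(q)$ and $\SU_n(q)$ are not Hurwitz for $n=8,9,11$. It excludes generating triples of level $1$ in these groups.

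\begin{lemma}\label{nine}
Let $q$ be large, with $\eps q\equiv1\pmod3$ and $q\not\equiv0,\pm1\pmod7$. Then $\PSL_9^\eps(q)$ is Hurwitz if, and only if, it occurs in Theorem \ref{list}{\rm(iii)}.
\end{lemma}

\begin{proof}
Consider a generating triple. By $Q$-stability and $d\ge0$, its element $z$ is $(3;1,1,1)$ or, for a suitable $\zeta_7$, $[0;2,1]$. The triple is rigid, with $x$ and $y$ balanced. So $p$ is large and $\lambda^3=\det y=1$. By \cite{VZ}, $\lambda$ has order $3$. If $z=(3;1,1,1)$, the fixed spaces on $S^3V$ have total dimension $85+54+27>165$, contrary to Scott's formula.

Now let $z=[0;2,1]$. This type $\alpha$ is a real root. A decomposition of $\alpha$ into positive roots in $\ker\kappa$ would involve a root of degree $3$. Such a root is balanced and has $\det y=\lambda\ne1$. So, by (P3), an irreducible triple of type $\alpha$ exists in characteristic $0$ and for all $p\nmid42$.

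We claim that in characteristic $0$ it generates a dense subgroup of $\SL_9$. It is primitive, since otherwise $z$ would have seven distinct eigenvalues. It is not a tensor product, since irreducible triples of degree $3$ have level $1$. Suppose that it generates a finite group. As $7\nmid|\Sp_4(3)|$, this group does not normalize an extraspecial group $3^{1+4}$. So it is quasisimple, with centre containing $\lambda$. By \cite{HM} it is $3.A_6$, whose order is prime to $7$, a contradiction. Hence, as in Lemma \ref{clos}, the closure is a connected simple group. Its centre contains $\lambda$, so it is $\SL_9$.

The family $\mathcal K$ is defined over $\Z$. So for large $p$ the triple lies in none of its members, and it generates a conjugate of some $\SL_9^{\eps'}(q')$. By rigidity and Lang's theorem, the triple is conjugate into $\SL_9^\eps(q)$ exactly when $\alpha$ is $\eps q$-stable, that is, when $\eps q\equiv1,4,16\pmod{21}$. Thus $q'$ is the least power of $p$ for which $q'$ or $-q'$ lies in these classes, and $\eps'$ is the corresponding sign. Discarding the class $1$, we obtain item (iii).
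\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
By Lemmas \ref{rows} and \ref{nine}, it remains to exclude the classical groups which are not listed.

Suppose that a triple generates $\SL_n^\eps(q)$. By \cite{VZ} and Lemma \ref{obstr}, its level is not $\pm1$. As $\lambda^n=\lambda^{Q-1}=1$, we get $Q\equiv1$ modulo $4,3,5,11$ for $n=8,9,10,11$, respectively. If $Q\equiv3,5\pmod7$, then the six non-trivial eigenvalues of $z$ have equal multiplicities. For $n=10$ and $11$ the centralizer of $z$ then has dimension at least $22$ and $31$, respectively, which gives $d<0$. Together with Lemma \ref{nine}, this deals with the linear and unitary groups.

A triple generating a symplectic or orthogonal group has real $q$-stable type. Lemma \ref{obstr} excludes $\mathrm P\Omega_{10}^\pm(q)$ for all $p$, and $\Sp_{10}(q)$ for $p=2$. For $p=2$ and $n=8$, the only balanced type was shown in Lemma \ref{rows} to fix a quadratic form. This excludes $\Sp_8(q)$.

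For $p=3$ and $n=8,10,11$, the balanced element $y$ has Jordan blocks $(3,3,2)$, $(3,3,3,1)$, $(3,3,3,2)$. These do not occur in $\SO_8$, $\Sp_{10}$, $\SO_{11}$, respectively. For $p=7$ and $n=8,9,10,11$, the balanced element $z$ has blocks $(7,n-7)$. These do not occur in $\Sp_8$, $\SO_9$, $\Sp_{10}$, $\SO_{11}$, respectively.

Finally, let $q\not\equiv0,\pm1\pmod7$. Again the non-trivial eigenvalues of $z$ have equal multiplicities, which is impossible for $n=10,11$. For $n=9$ it forces $z=(3;1,1,1)$, with $x$ and $y$ balanced. Then $d_V^x+d_V^y+d_V^z=5+3+3>9$, contrary to \eqref{scott}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CB} W. Crawley-Boevey, Normality of Marsden--Weinstein reductions for representations of quivers, \emph{Math. Ann.} 325 (2003), 55--79.

\bibitem{CBS} W. Crawley-Boevey and P. Shaw, Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem, \emph{Adv. Math.} 201 (2006), 180--208.

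\bibitem{DTZ} L. Di Martino, M.C. Tamburini and A.E. Zalesskii, On Hurwitz groups of low rank, \emph{Comm. Algebra} 28 (2000), 5383--5404.

\bibitem{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties II, \emph{Adv. Math.} 234 (2013), 85--128.

\bibitem{HM} G. Hiss and G. Malle, Low-dimensional representations of quasi-simple groups, \emph{LMS J. Comput. Math.} 4 (2001), 22--63; corrigenda, 5 (2002), 95--126.

\bibitem{Kac} V.G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{KL} P. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{LLM1} M. Larsen, A. Lubotzky and C. Marion, Deformation theory and finite simple quotients of triangle groups I, \emph{J. Eur. Math. Soc.} 16 (2014), 1349--1375.

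\bibitem{LLM2} M. Larsen, A. Lubotzky and C. Marion, Deformation theory and finite simple quotients of triangle groups II, \emph{Groups Geom. Dyn.} 8 (2014), 811--836.

\bibitem{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

\bibitem{LTT} M. Larsen, J. Taylor and P.H. Tiep, Representation growth of Fuchsian groups and modular forms, arXiv:2407.07193.

\bibitem{LST} M.W. Liebeck, A. Shalev and P.H. Tiep, Character ratios, representation varieties and random generation of finite groups of Lie type, arXiv:1807.08842.

\bibitem{Lu} F. L\"ubeck, Small degree representations of finite Chevalley groups in defining characteristic, \emph{LMS J. Comput. Math.} 4 (2001), 135--169.

\bibitem{LT} A. Lucchini and M.C. Tamburini, Classical groups of large rank as Hurwitz groups, \emph{J. Algebra} 219 (1999), 531--546.

\bibitem{LTW} A. Lucchini, M.C. Tamburini and J.S. Wilson, Hurwitz groups of large rank, \emph{J. London Math. Soc.} 61 (2000), 81--92.

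\bibitem{Ma} G. Malle, Small rank exceptional Hurwitz groups, in \emph{Groups of Lie type and their geometries}, Cambridge University Press, 1995, 173--183.

\bibitem{PT} M.A. Pellegrini and M.C. Tamburini Bellani, Scott's formula and Hurwitz groups, arXiv:1501.07495.

\bibitem{Sco} T. Scognamiglio, Cohomology of non-generic character stacks, arXiv:2310.01306.

\bibitem{S} L.L. Scott, Matrices and cohomology, \emph{Ann. of Math.} 105 (1977), 473--492.

\bibitem{Shu} C. Shu, The irreducibility of tame character varieties, arXiv:2611.33976.

\bibitem{VZ} R. Vincent and A.E. Zalesski, Non-Hurwitz classical groups, \emph{LMS J. Comput. Math.} 10 (2007), 21--82.

\bibitem{V} M. Vsemirnov, Hurwitz groups of intermediate rank, \emph{LMS J. Comput. Math.} 7 (2004), 300--336.

\bibitem{Z} A.V. Zelevinsky, \emph{Representations of finite classical groups}, Lecture Notes in Math. 869, Springer, 1981.

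\end{thebibliography}

\end{document}
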